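# Superfluid core and isolated annulus of a rotating Rashba Fermi gas with vortices allowed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BCS mean-field ground state of a rotating, harmonically-trapped, two-dimensional Fermi gas with Rashba spin-orbit coupling, without excluding vortices and without assuming the local-density approximation. First, we show that the region occupied by a large cloud is fixed exactly by the dispersion of a single molecule. Then, by bounding this dispersion at all momenta, we show that a normal annulus separated by vacuum from a superfluid core survives for every nonzero spin-orbit coupling and binding energy. We obtain a necessary and sufficient condition on the rotation frequency for an isolated normal annulus, which is strictly more demanding than the vortex-free one. We also find in closed form the frequency at which a dilute gas changes from a paired disc into a normal ring, and a higher frequency above which superfluidity outlives the depletion of the trap center.

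## I. Introduction

A Fermi superfluid (SF) can acquire angular momentum by admitting quantized vortices [1] or by breaking its pairs. When vortices are suppressed, pair breaking produces a rotating normal (N) shell around a SF core at rest [2–4]. The competition between the two mechanisms has been studied in the absence of spin-orbit coupling (SOC) [5]. A Rashba SOC changes this competition, because it removes Galilean invariance: a moving molecule is less strongly bound than one at rest [6,7].

Doko, Subaşı and Iskin found that rotation and Rashba SOC together can detach the N shell, leaving an annulus separated from the core by vacuum [8]. They obtained the phase diagram numerically in the local-density approximation (LDA), and later supported it with Bogoliubov-de Gennes (BdG) calculations [9]. Both works exclude vortices, so that the pairs stay at rest. Pairs that are free to rotate gain energy and spread outwards, and they might fill the vacuum or invade the annulus. Takei *et al.* noted that rotation should dissociate a Boltzmann gas of Rashba molecules beyond some radius [7]. To our knowledge, however, the fate of the annulus in the unrestricted ground state has remained open.

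In this paper, we settle this question within mean-field theory for large particle numbers. We set $\hbar=M=1$, and denote the trap and rotation frequencies by $\omega$ and $\Omega<\omega$. The Rashba coupling is $\alpha>0$, and $E_B$ is the binding energy of a molecule at rest, measured from the two-atom threshold in the presence of SOC. With $\zeta=\Omega^2/(\omega^2-\Omega^2)$, our results hold for all $\alpha$ and $E_B$ and are as follows.

(i) The cloud occupies exactly the region where the chemical potential $\mu$ exceeds a potential $U(r)$ determined by the two-body problem.

(ii) An isolated N annulus occurs for some $\mu$ if and only if $\zeta>\zeta_*$, where
$$
\frac{E_B}{2\alpha^2}<\zeta_*<\frac{3E_B}{4\alpha^2}.\tag{1}
$$
The lower bound is asymptotically exact for both weak and strong SOC.

(iii) Let $\zeta_0=E_B/\alpha^2$. For $\zeta_*<\zeta<\zeta_0$, a window that is never empty, the annulus forms around a SF core. For $\zeta>\zeta_0$, it is the first part of the trap to be populated.

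(iv) For $\Omega>\omega\sqrt{2/m_B}$, where $m_B$ is the molecular mass, a SF ring remains after the center has been emptied. This does not happen in the vortex-free theory.

## II. Theoretical Formalism

The single-particle Hamiltonian in the rotating frame is $h=p^2/2+\alpha\,\mathbf p\cdot\vec\sigma+\omega^2r^2/2-\Omega L_z-\mu$. We minimize
$$
\mathcal E[\gamma,\phi]=\mathrm{Tr}\,h\gamma+\tfrac12\langle\phi,W\phi\rangle\tag{2}
$$
over all normal and anomalous density matrices $\gamma$ and $\phi$ of quasi-free states. These obey $\phi\phi^\dagger\le\gamma(1-\gamma)$. No symmetry is imposed.

The attraction $W=-g|f\rangle\langle f|$ acts on the relative coordinate in the singlet channel. Here, $f\ge0$ is a smooth radial function of unit integral and range $r_0$, and
$$
\frac1g=\int\frac{d^2k}{(2\pi)^2}\frac{\hat f(k)^2}{k^2+E_b},
$$
with $E_b>0$ the binding energy without SOC. For $r_0\to0$, the stationarity conditions of Eq. (2) are the BdG equations of Ref. [9] with an arbitrary complex $\Delta(\mathbf r)$.

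We take $\omega\to0$ at fixed $\mu$ and $\Omega/\omega$, so that $N\sim\omega^{-2}$, and then let $r_0\to0$. Our statements apply to every state whose energy is within $o(\omega^{-2})$ of the minimum, whatever its vortex pattern. They are therefore also insensitive to the term $-\Omega\sigma_z/2$ that arises when the lasers co-rotate [10].

Regions are measured in the scaled coordinate $\omega\mathbf r$. A region $\mathcal R$ holds $\mathrm{Tr}\,1_{\mathcal R}\gamma$ particles and has pair weight $\mathrm{Tr}\,1_{\mathcal R}\phi\phi^\dagger$. We call it empty if its particle number is $o(\omega^{-2})$, and N if its pair weight is $o(\omega^{-2})$. We call it SF if the pair weight of every open subregion is of order $\omega^{-2}$.

With each point we associate the velocity $\mathbf v=\Omega\hat{\mathbf z}\times\mathbf r$, the local chemical potential $\nu=\mu-\omega^2r^2/2$, and the bands
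$$
\xi_s(\mathbf k)=k^2/2+s\alpha k-\mathbf v\cdot\mathbf k-\nu,\qquad s=\pm .\tag{3}
$$
For a pair with momenta $\mathbf k_{1,2}=\mathbf Q/2\pm\mathbf k$, the singlet weights are $w_{ss'}=(1-ss'\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2)/4$. We define
$$
\Pi(\mathbf Q)=\int\!\frac{d^2k}{(2\pi)^2}\hat f^2\left[\sum_{ss'}\frac{w_{ss'}}{|\xi_s(\mathbf k_1)|+|\xi_{s'}(\mathbf k_2)|}-\frac1{k^2+E_b}\right].\tag{4}
$$
Finally, let $E_2(Q)$ be the bottom of the two-fermion spectrum at total momentum $Q$, and set
$$
U(r)=\frac{\omega^2r^2}2+\frac12\min_{Q\ge0}\left[E_2(Q)-\Omega rQ\right].\tag{5}
$$
Since two free atoms are included in the minimum, $U$ never exceeds the threshold $U_a(r)$ for a single atom.

In Appendix A, we derive two criteria directly from Eq. (2).

**(A)** If $\Pi(\mathbf Q)\le-c<0$ for all $\mathbf Q$ throughout a region, then the region is N and has the density of the free local Fermi sea.

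**(B)** If $\mu>U(r)$, every neighborhood of $\mathbf r$ holds of order $\omega^{-2}$ particles. The region where $U<\mu<U_a$ is SF.

These adapt the linear criterion of Hainzl *et al.* [11], and its use as a sufficient condition in inhomogeneous systems [12], to a rotating trap.

When $\mu<U(r)$, all $\xi_s$ are positive and there is no two-body state at or below zero energy. Then $\Pi<0$, and (A) shows that the region is empty. The cloud is thus the set $U<\mu$, which is result (i).

The strict inequalities used in these criteria persist at small $r_0$. For bounded $Q$, the bracket in Eq. (4) is $O(k^{-3})$ at large $k$, so $\Pi$ converges uniformly as $r_0\to0$. For large $Q$, the first denominator exceeds $(k-\alpha)^2+Q^2/8$, so $\Pi$ is uniformly negative. We therefore set $\hat f=1$ in the main text.

## III. Non-interacting Problem

Minimizing Eq. (3) over $\mathbf k$ gives [8,9]
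$$
U_a(r)=\frac{\omega^2r^2-(\alpha+\Omega r)^2}2=\mu_a+\frac{\omega^2-\Omega^2}2(r-r_a)^2,\tag{6}
$$
where $\Omega r_a=\alpha\zeta$ and $\mu_a=-\alpha^2(1+\zeta)/2$. The free gas forms an annulus around $r_a$ when $\mu_a<\mu<-\alpha^2/2$.

Only the lower band is occupied in this range. Let $\kappa=1-\Omega^2/\omega^2$. Integrating over $\mathbf r$ at fixed $\mathbf k$ gives $N=\omega^{-2}\int k\,dk\,(\mu+\alpha k-\kappa k^2/2)_+$. Hence $E_F=\omega\sqrt N$ satisfies
$$
E_F^2=\frac{2\alpha}{3}\left[\frac{2(\mu-\mu_a)}{\kappa}\right]^{3/2}.\tag{7}
$$

## IV. Interacting Problem

### A. Dispersion of the molecule

When the bands are empty, the sum in Eq. (4) is the singlet element of the inverse of
$$
\mathcal M=k^2+e+\alpha\,\mathbf k\cdot(\vec\sigma_1-\vec\sigma_2)+\alpha QS,\tag{8}
$$
where $e=Q^2/4-2\nu-\mathbf v\cdot\mathbf Q$ and $S=\hat{\mathbf Q}\cdot(\vec\sigma_1+\vec\sigma_2)/2$.

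Let $x=k^2$ and $u=x+e$, and let $\theta$ be the angle between $\mathbf k$ and $\mathbf Q$. Eliminating the triplets gives this element as $(A_1\cos^2\theta+A_2\sin^2\theta)^{-1}$ [7,13], with
$$
A_1=u-\frac{4\alpha^2x}{u},\qquad A_2=u-\frac{4\alpha^2xu}{u^2-\alpha^2Q^2}.
$$
The angular average is elementary, and yields
$$
4\pi\Pi(e,Q)=\int_0^\infty dx\left[\frac1{\sqrt{A_1A_2}}-\frac1{x+E_b}\right].\tag{9}
$$

We write $E_2(Q)=Q^2/4-e(Q)$. The continuum edge is $e_c=\alpha^2+Q^2/4$ for $Q\le2\alpha$, and $e_c=\alpha Q$ otherwise. For $e>e_c$, $\Pi$ decreases strictly with $e$. Thus $e(Q)$ is the zero of $\Pi$ if there is one, and equals $e_c$ otherwise.

At $Q=0$, one has [13]
$$
4\pi\Pi(e,0)=\ln\frac{E_b}e+j(e),\qquad j(e)=\int_0^\alpha\frac{2\alpha\,dk}{e-\alpha^2+k^2}.\tag{10}
$$
Its zero is $E_0\equiv e(0)=\alpha^2+E_B$. Explicitly, $\ln(E_0/E_b)=2y\arctan y$ with $y=\alpha/\sqrt{E_B}$. Since $\Pi$ increases strictly with $Q$ at fixed $e$, we have $e(Q)>E_0$ for $Q>0$.

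Our main tool is a bound that holds at all momenta:
$$
4\pi\Pi(e,Q)\le\ln\frac{E_b}e+\frac{j(e)+j(e_1)}2,\qquad
\sqrt{e_1}=\frac{\sqrt{e+\alpha Q}+\sqrt{e-\alpha Q}}2.\tag{11}
$$
It is valid for $e\ge\alpha Q$ and $e_1>\alpha^2$, which together imply $e\ge e_c$.

To derive it, we use $(A_1A_2)^{-1/2}\le(A_1^{-1}+A_2^{-1})/2$. By Eq. (10), the $A_1$ term contributes $\frac12[\ln(E_b/e)+j(e)]$.

For the $A_2$ term, let $n=\sqrt{e^2-\alpha^2Q^2}$, so that $2e_1=e+n$, and let $\lambda=4(e_1-\alpha^2)$. Then
$$
\frac1{A_2}=\frac1u+\frac{4\alpha^2}{u\,[\lambda+(x-n)^2/x]} .
$$
This term therefore contributes $\frac12[\ln(E_b/e)+Y]$, where $Y$ is the $x$ integral of the last fraction. We write $(\lambda+z_0)^{-1}=\int_{z_0}^\infty dz\,(\lambda+z)^{-2}$ with $z_0=(x-n)^2/x$, and integrate $1/u$ between the two roots of $(x-n)^2=zx$. This gives
$$
Y=\int_0^\infty\frac{4\alpha^2\,dz}{(\lambda+z)^2}\ln\frac{4e_1+z+\sqrt{z^2+4nz}}{4e_1+z-\sqrt{z^2+4nz}}.\tag{12}
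$$
At fixed $e_1$, this increases with $n$, and $n\le e_1$. The value $n=e_1$ corresponds to $Q=0$ and $e=e_1$, where $Y=j(e_1)$. Hence $Y\le j(e_1)$, which proves Eq. (11).

As a first application, consider the parabola $e=E_0+\alpha^2Q^2/(4E_0)$ for $0<Q\le Q_0\equiv2E_0/\alpha$. On it $e_1=E_0$ and $e>E_0$, so Eq. (11) gives $\Pi<0$. The parabola lies above the continuum edge and touches it only at $Q_0$. In particular, $e(Q_0)=\alpha Q_0$.

Moreover, $B(Q)\equiv e(Q)-\alpha Q\ge0$ is non-increasing. Indeed, at fixed $e-\alpha Q$, the matrix $\mathcal M$ depends on $Q$ only through $\alpha Q(1+S)\ge0$. Thus $B=0$ for $Q\ge Q_0$, and
$$
e(Q)\le E_0+\frac{\alpha^2Q^2}{4E_0}\quad\text{for all }Q,\tag{13}
$$
with equality only at $Q=0$ and $Q=Q_0$.

### B. Critical velocity

With $K=2(\alpha+v)$, we have
$$
E_2(Q)-vQ+(\alpha+v)^2=(K-Q)^2/4-B(Q).
$$
Therefore $U=U_a$ exactly when $B(Q)\le(K-Q)^2/4$ for all $Q$. This requires $B(K)=0$, and since $B$ is non-increasing, it is equivalent to $2\sqrt{B(Q)}\le(K-Q)_+$. Consequently, there is a single critical velocity
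$$
v_*=\sup_{Q:\,B(Q)>0}\left[Q/2+\sqrt{B(Q)}\right]-\alpha,\tag{14}
$$
such that $U<U_a$ for $\Omega r<v_*$ and $U=U_a$ for $\Omega r\ge v_*$. We define $\zeta_*=v_*/\alpha$.

For the lower bound in Eq. (1), choose $Q=E_B/\alpha$ in Eq. (14). Then $B(Q)>E_0-E_B=\alpha^2$, so $v_*>E_B/(2\alpha)$.

For the upper bound, it suffices to show that $\Pi<0$ on the curve $e=\alpha Q+\rho^2$, where $\rho=(K-Q)/2$ and $0\le Q\le K$. On this curve,
$$
2\sqrt{e_1}=\rho+\sqrt{(2\alpha-\rho)^2+4\alpha v}>2\alpha,
$$
and it follows that
$$
e-\alpha^2=2\alpha v+(\alpha-\rho)^2,\qquad e_1-\alpha^2=\alpha v+\rho(\sqrt{e_1}-\alpha).\tag{15}
$$
At $\alpha v=3E_B/4$, these are at least $3E_B/2$ and $3E_B/4$, respectively. The elementary inequality
$$
\frac1{3E_B/2+k^2}+\frac1{3E_B/4+k^2}\le\frac2{E_B+k^2}
$$
then gives $j(e)+j(e_1)\le2j(E_0)$. By Eq. (11),
$$
4\pi\Pi\le-\ln\frac{\alpha^2+3E_B/2}{E_0}<0.
$$
This margin is uniform along the curve and persists for slightly smaller $v$. Hence $v_*<3E_B/(4\alpha)$.

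To obtain the two limits, take $\alpha v=\tau E_B$ with any fixed $\tau>1/2$, so that $e>E_0$.

For weak SOC, $y\to0$, all the $j$ terms vanish while $\ln(e/E_0)\ge\ln2\tau+o(1)$. Thus $\Pi<0$.

For strong SOC, $y\to\infty$, we have $j(\alpha^2+zE_B)/j(E_0)\to z^{-1/2}$, and there are two cases.

- If $|\alpha-\rho|\ge2\sqrt{E_B}$, Eq. (15) gives $[j(e)+j(e_1)]/j(E_0)\le\frac12+\sqrt2+o(1)<2$.
- Otherwise, $\rho/\alpha$ and $\sqrt{e_1}/\alpha$ tend to one. Equation (15) then gives $(e_1-\alpha^2)/E_B\to2\tau>1$, so both $j(e)$ and $j(e_1)$ lie below $j(E_0)$.

Again $\Pi<0$. Therefore $2\alpha^2\zeta_*/E_B\to1$ in both limits.

### C. Isolated annulus

Suppose that $\zeta>\zeta_*$, that is, $\Omega r_a>v_*$. Then $U=U_a$ for all $r\ge v_*/\Omega$. By Eq. (6), whenever
$$
0<\mu-\mu_a<\frac{\alpha^2(\zeta-\zeta_*)^2}{2\zeta},\tag{16}
$$
the annulus $U_a<\mu$ lies beyond $v_*/\Omega$ and has vacuum on both sides. Every other occupied point has $U<\mu<U_a$, and is SF by (B).

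It remains to exclude pairing inside the annulus. This is not automatic, since arbitrarily weak attraction destabilizes an inversion-symmetric Fermi surface. In Appendix B, we show that $\sup_{\mathbf Q}\Pi<0$ whenever $v>v_*$ and the local Fermi energy is small enough. By (A), the annulus is then N for all sufficiently small $\mu-\mu_a>0$, and its density is that of Sec. III.

Conversely, suppose that a component $r_1<r<r_2$ of the cloud is N throughout. By (B), $U_a\le\mu$ on it. At its edges, $\mu=U\le U_a$, and so $U=U_a=\mu$ there. Equation (6) then gives $r_1<r_a$, while $U(r_1)=U_a(r_1)$ gives $\Omega r_1\ge v_*$. Hence $\zeta>\zeta_*$, which completes result (ii).

The vortex-free LDA retains only $Q=0$ for the molecule. Atoms then take over at $v=\sqrt{E_0}-\alpha$, and the annulus is born detached when
$$
\zeta>\zeta_{\rm vf}=\sqrt{1+E_B/\alpha^2}-1.\tag{17}
$$
Since $\zeta_{\rm vf}<E_B/(2\alpha^2)<\zeta_*$, there is always a range of frequencies in which the vortex-free annulus is absent from the ground state. The ratio $\zeta_*/\zeta_{\rm vf}$ tends to one for strong SOC, but it diverges as $\sqrt{E_b}/(2\alpha)$ for weak SOC.

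### D. Superfluid core

The center is occupied when $\mu>U(0)=-E_0/2$, and $\mu_a>U(0)$ exactly when $\zeta<\zeta_0$. For $\zeta_*<\zeta<\zeta_0$, the annulus therefore forms around a SF core. By Eq. (1), this window always contains $3\zeta_0/4\le\zeta<\zeta_0$.

As an example, the parameters of Fig. 3(b) of Ref. [8] give $\zeta_0\approx0.35$ and $\zeta=1/3$. That rotation frequency lies inside the window.

To see which part of the trap fills first, we rewrite Eq. (5) as
$$
2U(r)=\min_Q\left[\frac{\kappa Q^2}4-e(Q)+\left(\omega r-\frac{\Omega Q}{2\omega}\right)^2\right].\tag{18}
$$
At $\zeta=\zeta_0$ we have $\kappa=\kappa_0\equiv\alpha^2/E_0$. In general, Eq. (13) gives
$$
\kappa Q^2/4-e(Q)\ge-E_0+(\kappa-\kappa_0)Q^2/4,
$$
with equality only at $Q=0$ and $Q_0$.

For $\zeta<\zeta_0$, the unique minimum of $U$ is thus at $r=0$. For $\zeta>\zeta_0$, the minimum has $Q\ge Q_0$, where $e=\alpha Q$, and it lies at $r=r_a$. At $\zeta=\zeta_0$, these two points are the only global minima. This proves result (iii). In particular, a dilute gas changes from a paired disc into an N ring at
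$$
\Omega_0=\omega\sqrt{\frac{E_B}{\alpha^2+E_B}},\tag{19}
$$
and no SF ring is ever the first state to be populated.

By Eq. (13), $E_2$ has its unique minimum at $Q=0$. Near this point, $E_2=-E_0+Q^2/(2m_B)+O(Q^4)$, with the mass obtained by He and Huang [13],
$$
\frac2{m_B}=1-\frac{\alpha^2}{2E_0}\,\frac{1+(y-1/y)\arctan y}{1+y\arctan y}.
$$
Near the center, it follows that
$$
U(r)=-\frac{E_0}2+\left(\omega^2-\frac{m_B\Omega^2}2\right)\frac{r^2}2+O(\omega^4r^4).\tag{20}
$$
The curvature changes sign at $\Omega_h=\omega\sqrt{2/m_B}$. Since $2/m_B>1-\alpha^2/(2E_0)$, we have $\Omega_h>\Omega_0$.

Both minima of $U$ are therefore non-degenerate at $\Omega_0$. For $\Omega$ near $\Omega_0$ and $\mu$ slightly above both $U(0)$ and $\mu_a$, the cloud consists of exactly one SF disc and one N annulus.

For $\Omega$ slightly above $\Omega_0$, the disc disappears at $\mu=-E_0/2$, where only the N annulus is left. Equation (7) then gives the frequency $\Omega_s$ for the loss of the core,
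$$
1-\frac{\Omega_s^2}{\omega^2}=\frac{2\alpha^2}{E_0+\sqrt{E_0^2+4\alpha^2\,(3E_F^2/2\alpha)^{2/3}}}.\tag{21}
$$
This is the closed form of the prescription used in Ref. [8]. We conclude that it remains exact with vortices allowed, provided that $E_F$ is small enough.

For $\Omega>\Omega_h$, on the other hand, the center is a strict local maximum of $U$. When $\mu$ is slightly below $-E_0/2$, the center is empty, and the hole is bordered by a region with $U<\mu<U_a$. This region is SF by (B). Emptying the center thus does not destroy superfluidity, which is result (iv). For strong SOC, $\Omega_h\to\omega/\sqrt2$.

## V. Conclusions

To summarize, we removed both the vortex-free assumption and the LDA from the mean-field analysis of a large rotating Rashba-coupled Fermi gas. The isolated N annulus of Refs. [8,9] is a feature of the unrestricted ground state for every $\alpha>0$ and $E_b>0$, but it requires faster rotation than the vortex-free theory predicts. The dilute transition at $\Omega_0$ is unaffected by vortices, whereas above $\Omega_h$ the core gives way to a SF ring.

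Our analysis has three limitations. The annulus is shown to be isolated throughout the range (16), but to be N only for sufficiently small filling. The SF part is shown to be a single disc only near $\Omega_0$ and at low filling. Finally, we determined neither the arrangement of the vortices nor the corrections beyond mean field.

## Appendix A: Derivation of the criteria of Sec. II

Here $r_0$ is fixed, so that $W$ is bounded, and $c$ and $C$ denote positive constants independent of $\omega$.

*A priori bound.* Since $\Omega<\omega$, we have $h\ge c(p^2+\omega^2r^2)-C$. Also, $|\langle\phi,W\phi\rangle|\le\|W\|\,\mathrm{Tr}\,\gamma$. The oscillator has $O(\omega^{-2})$ levels below any fixed energy, and the vacuum has $\mathcal E=0$. Every near-minimizer therefore satisfies
$$
\mathrm{Tr}\,(1+p^2+\omega^2r^2)\gamma=O(\omega^{-2}).\tag{A1}
$$

*Localization.* We divide the plane into squares of side $L=\omega^{-1/2}$, and set $d=\omega^{-1/4}$. By averaging over translations of the grid, we can place it so that only $O(d/L)\,\mathrm{Tr}\,\gamma=o(\omega^{-2})$ particles lie within $2d$ of its lines.

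Choose smooth functions $\chi_i$ with $\sum_i\chi_i^2=1$ and $|\nabla\chi_i|\le C/d$. Each equals one on its square and zero elsewhere, except within $d$ of the lines. Keep the squares $i\in J$ in the bounded region of interest, and merge the others into $\chi_0^2=1-\sum_J\chi_i^2$. The pairs $\Gamma_i=(\chi_i\gamma\chi_i,\chi_i\phi\chi_i)$ are again admissible states.

The IMS formula [14] gives a one-body localization error of $O(d^{-2})\,\mathrm{Tr}\,\gamma$, and terms linear in $\mathbf p$ give none. The interaction is altered only for pairs within $2d$ of the lines, whose weight is $o(\omega^{-2})$ because $\phi\phi^\dagger\le\gamma$. Hence
$$
\mathcal E=\mathcal E[\Gamma_0]+\sum_J\mathcal E[\Gamma_i]+o(\omega^{-2}).
$$

Now replace each $\Gamma_i$, $i\in J$, by a trial state $\Gamma_i'$ supported in the same square, farther than $2d$ from its sides. The direct sum with $\Gamma_0$ is admissible, and its energy is additive.

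In each square, we may also replace $h$ by the uniform operator $h_i$ with the bands (3). The error is $O(\omega L)(1+p^2)$, which sums to $o(\omega^{-2})$ by Eq. (A1). The trial states below obey the same kinetic bound. Denoting the resulting functionals by $\mathcal E_i$, near-minimality gives
$$
\sum_J\mathcal E_i[\Gamma_i]\le\sum_J\mathcal E_i[\Gamma_i']+o(\omega^{-2}).\tag{A2}
$$

*Criterion (A).* Write $h_i=h_i^+-h_i^-$ with $h_i^\pm\ge0$, and let $P_i=\int d^2k\,\mathrm{tr}\,h_i^-/(2\pi)^2$ be the free pressure. Then $\mathrm{Tr}\,h_i\chi_i\gamma\chi_i=D_i-P_i\int\chi_i^2$, where
$$
D_i=\mathrm{Tr}\,h_i^+\chi_i\gamma\chi_i+\mathrm{Tr}\,h_i^-\chi_i(1-\gamma)\chi_i\ge0.
$$
Let $\phi_i=\chi_i\phi\chi_i$. The operator $\phi_i\phi_i^\dagger\le\chi_i\phi\phi^\dagger\chi_i$ is bounded above by both $\chi_i\gamma\chi_i$ and $\chi_i(1-\gamma)\chi_i$. It follows that
$$
D_i\ge\tfrac12\langle\phi_i,T_i\phi_i\rangle,\qquad T_i=|h_i|\otimes1+1\otimes|h_i|.
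$$

At each $\mathbf Q$, the interaction has rank one and $g\langle f|T_i^{-1}|f\rangle=1+g\Pi\le1-gc$. Thus $W\ge-(1-gc)T_i$, and
$$
\mathcal E_i[\Gamma_i]\ge gcD_i-P_i\int\chi_i^2.
$$
As a trial state, take the smoothly cut-off Fermi sea $\gamma'=\chi'\Theta(-h_i)\chi'$ with $\phi'=0$. Its energy is $-P_iL^2+o(L^2)$. Equation (A2) then gives $\sum_JD_i=o(\omega^{-2})$.

For any $t>0$, the number of particles above the local Fermi level plus the number of holes below it is at most
$$
D_i/t+CL^2\sum_s|\{\mathbf k:|\xi_s|<t\}|.
$$
The same quantity bounds the pair weight $\mathrm{Tr}\,\chi_i\phi\phi^\dagger\chi_i$. Summing over $J$, and letting $\omega\to0$ and then $t\to0$, proves (A).

*Criterion (B).* If $h_i$ has negative spectrum, the Fermi sea above has a negative energy density.

Otherwise, $\mu>U$ provides a smooth, compactly supported, antisymmetric $\phi_0$ on which $h_i\otimes1+1\otimes h_i+W$ has a negative expectation value. The same $\phi_0$ works at nearby points. Take
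$$
\phi'=\epsilon\phi_0,\qquad \gamma'=\tfrac12\left(1-\sqrt{1-4\phi'\phi'^\dagger}\right)=\phi'\phi'^\dagger+O(\epsilon^4).
$$
This is a pure quasi-free state with negative energy for small $\epsilon$. Filling the squares with well-separated translates again produces a negative energy density.

In either case, Eq. (A2) gives $\sum_J\mathcal E_i[\Gamma_i]\le-c\,\omega^{-2}$. Since $\mathcal E_i[\Gamma_i]\ge-C\,\mathrm{Tr}\,\chi_i\gamma\chi_i$, the particle number is of order $\omega^{-2}$. If $\mu<U_a$, then $h_i\ge0$ and $\mathcal E_i[\Gamma_i]\ge-C\|\phi_i\|^2$. The pair weight is then of that order as well.

## Appendix B: Absence of pairing in the annulus

Fix $v>v_*$, and let $\delta=\nu+(\alpha+v)^2/2$ be the local Fermi energy. We show that $\sup_{\mathbf Q}\Pi<0$ for small $|\delta|$, uniformly for nearby $v$. By Sec. II, it suffices to consider bounded $Q$.

*The case $\delta=0$.* Here $e\ge\alpha Q+(K-Q)^2/4$. Since $K>K_*\equiv2(\alpha+v_*)$, this exceeds $e(Q)$ for $Q\ne K$, and so $\Pi<0$.

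For $Q=K$, we use
$$
\Pi(\alpha K,K)<\Pi(\alpha K_*,K_*)\le0.
$$
The second inequality holds because $B(K_*)=0$. The first follows from the term $\alpha Q(1+S)$ in $\mathcal M$. It is strict because $\mathcal M^{-1}$ applied to the singlet has a singlet component, on which $1+S=1$.

By compactness, it remains to prove that $\Pi$ is jointly continuous in $(\mathbf Q,v,\delta)$ at $\delta=0$.

*Reduction to small momenta.* The band $\xi\equiv\xi_-$ has a unique minimum $-\delta$ at $\mathbf k_0=(\alpha+v)\hat{\mathbf v}$, and $\xi_+$ is gapped. In terms of $\mathbf q=\mathbf k-\mathbf k_0$,
$$
\xi=-\delta+\frac{q_\parallel^2}2+\frac{v\,q_\perp^2}{2k_0}+\frac{\alpha\,q_\parallel q_\perp^2}{2k_0^2}+O(q^4).\tag{B1}
$$
The only singular part of Eq. (4) is the $s=s'=-$ term with both momenta within a small distance $b$ of $\mathbf k_0$. The spins are nearly parallel there, so $w_{--}\le Ck^2$, where $k$ is the relative momentum. The rest of the integral is continuous for $|\delta|\ll b^2$.

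Where $q_1^2+q_2^2\ge C|\delta|$, the denominator is at least $ck^2$, and the contribution is $O(b^2)$. The same holds throughout if $\delta\le0$. We are left with $\delta>0$ and $|\mathbf Q/2-\mathbf k_0|,\,k\le C\sqrt\delta$.

*The Fermi-surface contribution.* Let $X_\pm=\xi(\mathbf Q/2+\mathbf k)\pm\xi(\mathbf Q/2-\mathbf k)$. The denominator equals
$$
\max(|X_+|,|X_-|)\ge|X_+|^{3/4}|X_-|^{1/4}.
$$
Make a linear change of $\mathbf k$ that turns the Hessian of $\xi$ at $\mathbf Q/2$ into the identity. As coordinates, use the polar angle $\theta$ and $\varrho=[X_+(\mathbf k)-X_+(0)]^{1/2}$. Since $X_+$ is even, $k=\varrho[1+O(\varrho^2)]$.

Since $X_-$ is odd and $\nabla\xi(\mathbf Q/2)=O(\sqrt\delta)$, we have
$$
X_-=F(\theta)+O(\sqrt\delta\,\varrho^3),
$$
where the remainder bound also holds for the first four $\theta$ derivatives. The function $F$ contains only first and third harmonics. The cubic term in Eq. (B1) is proportional to $\cos\theta\sin^2\theta=(\cos\theta-\cos3\theta)/4$, so the norm of the coefficients of $F$ satisfies $\|F\|\ge c\varrho^3$.

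Such an $F$ is determined by its value and its first three derivatives at any one point. At every $\theta$, one of these four numbers therefore exceeds $c\|F\|$ in modulus, while all derivatives up to the fourth are at most $C\|F\|$. For small $\delta$, the same is true of $X_-$. The circle thus splits into a bounded number of arcs, on each of which $X_-$ or one of its first three derivatives exceeds $c\varrho^3$ in modulus.

We now use the van der Corput sublevel estimate [15]: if $|G^{(l)}|\ge\Lambda$ on an interval, with $l\ge1$, then $|\{|G|\le t\}|\le C_l(t/\Lambda)^{1/l}$. It gives $|\{\theta:|X_-|\le t\}|\le C(t/\varrho^3)^{1/3}$, and hence
$$
\int d\theta\,|X_-|^{-1/4}\le C\varrho^{-3/4}.
$$
The remaining contribution to $\Pi$ is therefore at most
$$
C\int_0^{C\sqrt\delta}\frac{\varrho^{3-3/4}\,d\varrho}{|\varrho^2+X_+(0)|^{3/4}}\le C\delta^{7/8},
$$
uniformly in $\mathbf Q$. Letting $\delta\to0$ and then $b\to0$ proves the continuity. Physically, the Pauli principle suppresses the pairing vertex, and the threefold warping of the Fermi surface cuts off the Cooper logarithm.
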